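\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\bL}{\mathbf L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hmu}{\widehat{\mu}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Self-replicating spectra of self-similar measures]
{A short proof of the characterization of self-replicating spectra
for product-form Hadamard triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80, 42A65}

\begin{abstract}
A spectrum of a probability measure $\mu$ is a set of frequencies whose
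exponentials are an orthonormal basis of $L^2(\mu)$. An, Fu and Jiang
[arXiv:2609.05830] determined which self-replicating translation sets are
spectra of the self-similar measure of a product-form Hadamard triple. We give
a short, self-contained proof of their theorem from one Parseval identity, the
Cauchy--Schwarz inequality and dominated convergence. It needs no factorization
of mask polynomials, no normalized transfer operator and no minimum principle.
The same proof removes the assumption on the greatest common divisor of the
digits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\mu$ be a Borel probability measure on $\R$ and write $e(x)=e^{2\pi ix}$.
A countable set $\Lambda\subset\R$ is a \emph{spectrum} of $\mu$ if the
functions $e(\lambda x)$, $\lambda\in\Lambda$, are an orthonormal basis of
$L^2(\mu)$. A measure that has a spectrum is \emph{spectral}. The subject began
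with Fuglede's work \cite{Fug} on Lebesgue measure on domains, and Jorgensen and
Pedersen \cite{JP} found the first singular continuous example.

Their example is self-similar. For an integer $N\ge2$ and a finite set
$\D\subset\Z$, the \emph{self-similar measure} $\mu_{N,\D}$ is the law of
$\sum_{j\ge1}N^{-j}d_j$, where the digits $d_j$ are independent and uniformly
distributed on $\D$. If $\cL\subset\Z$, $\#\cL=\#\D$ and the matrix
\[
\frac1{\sqrt{\#\D}}\Big(e\big(-\tfrac{d\ell}{N}\big)\Big)_{d\in\D,\ \ell\in\cL}
\]
is unitary, then $(N,\D,\cL)$ is a \emph{Hadamard triple}. Following work of
Strichartz \cite{Str}, {\L}aba and Wang \cite{LW} proved that $\mu_{N,\D}$ is
then spectral, and they identified certain cycles of the maps
$\xi\mapsto(\xi+\ell)/N$ as the obstruction to completeness of the natural
orthogonal set. Dutkay and Jorgensen \cite{DJ} and Dutkay and Lai \cite{DL}
built spectra from these cycles. An and Lai \cite{AL} later proved spectrality
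for the following wider class.

\begin{defi}[\cite{AL}]\label{def}
Let $\A=\{a_0,\dots,a_{n-1}\}$, $\B_0,\dots,\B_{n-1}$, $\cL_1$ and $\cL_2$ be
finite sets of integers, and put
\begin{equation}\label{eq:D}
\D=\bigcup_{s=0}^{n-1}(a_s+N\B_s),\qquad \cL=\cL_1\oplus\cL_2 .
\end{equation}
The triple $(N,\D,\cL)$ is a \emph{product-form Hadamard triple} if
$(N,\A,\cL_1)$, $(N,\B_s,\cL_2)$ and $(N,\A\oplus\B_s,\cL)$ are Hadamard triples
for every $s$.
\end{defi}

The symbol $\oplus$ denotes a sumset in which all the sums are different. The
definition in \cite{AL} also allows $a_s+N^t\B_s$ in \eqref{eq:D}, and it is shown
there that this reduces to $t=1$. Ordinary Hadamard triples are the case
$\B_s=\cL_2=\{0\}$.

Recently An, Fu and Jiang \cite{AFJ} extended the cycle criterion to
product-form Hadamard triples. The purpose of this paper is to give a simpler
proof of their theorem.

\subsection{Main results}
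Throughout, $(N,\D,\cL)$ is a product-form Hadamard triple with $0\in\D$,
$\#\D\ge2$ and $0\in\cL_1\cap\cL_2$, and $\mu=\mu_{N,\D}$. We fix a
\emph{self-replicating translation set}, that is, a set
$\Lambda\subset\frac1N\Z$ with
$\Lambda=\big(\cL_1\oplus\frac1N\cL_2\big)\oplus N\Lambda$. Setting
$\Gamma=\cL_1\oplus N\Lambda$, we have
\begin{equation}\label{eq:Gamma}
\Lambda=\tfrac1N\cL_2\oplus\Gamma,\qquad \Gamma=\cL\oplus N\Gamma\subset\Z .
\end{equation}
We assume $\Lambda\neq\emptyset$, since otherwise all three statements in the
theorems below hold trivially, with $\xi=0$.

For $\ell\in\cL$ let $\phi_\ell(\xi)=(\xi+\ell)/N$. A \emph{cycle point} for
$\cL$ is the fixed point of a map $\phi_{\ell_m}\circ\cdots\circ\phi_{\ell_1}$
with $m\ge1$ and $\ell_1,\dots,\ell_m\in\cL$. It is \emph{integral} if it lies in
$\Z$. Let $I=[-r,r]$ be any interval containing $\frac{1}{N-1}\cL$, so that every
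$\phi_\ell$ maps $I$ into itself. Define
\[
\hmu(\xi)=\int e(-\xi x)\,d\mu(x),\qquad
M_E(\xi)=\frac1{\#E}\sum_{d\in E}e(-d\xi),\qquad
w(\xi)=\frac1n\sum_{s=0}^{n-1}|M_{\B_s}(\xi)|^2,
\]
where $E\subset\Z$ is finite, and
\[
\W=\big\{\xi\in I:\ w(\xi)>0\ \text{ and }\ \hmu(\xi+\gamma)=0
\text{ for all }\gamma\in\Gamma\big\}.
\]

\begin{theo}[{\cite[Theorem 1.2]{AFJ}}]\label{th:AFJ}
Let the digits be normalized so that $0\in\B_s$ for all $s$ and $\gcd\D_0=1$,
where $\D_0=\bigcup_s(a_s+\B_s)$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\Lambda$ is not a spectrum of $\mu$;
\item[(ii)] some integral cycle point $\xi$ for $\cL$ has $-\xi\notin\Gamma$;
\item[(iii)] $\W\ne\emptyset$.
\end{enumerate}
\end{theo}

This normalization is the one made in \cite[Section 3.1]{AL}. The condition
$0\in\B_s$ is not written out in \cite{AFJ}, but the proof there uses it to pass
from $|M_{\B_s}|=1$ to $M_{\B_s}=1$, and Example \ref{ex} shows that the theorem
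is false without it. We prove the following version, which needs neither
condition and contains Theorem \ref{th:AFJ}.

\begin{theo}\label{th:main}
Let $g=\gcd\D$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\Lambda$ is not a spectrum of $\mu$;
\item[(ii)] some cycle point $\xi\in\frac1g\Z$ for $\cL$ has $-\xi\notin\Gamma$;
\item[(iii)] $\W\ne\emptyset$.
\end{enumerate}
\end{theo}

The main difficulty is that $w$ may vanish. In \cite{AFJ} the common zeros of the
$M_{\B_s}$ are divided out by means of minimal polynomials, and a normalized
Ruelle operator is built from the quotients. A minimum principle is then applied
to an entire fixed point of this operator, and a cycle is found by counting the
descendants of a minimum point. Orthogonality is treated in separate lemmas.

We never divide by $w$, and we work with the set $\W$ itself. Two observations
replace the construction just described.
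\begin{itemize}
\item If $\W\neq\emptyset$, we sum the basic identity for $w$ over $\W$ modulo
$1$. This gives $|M_\D|=1$ on all of $\W$ in one line.
\item If $\W=\emptyset$, we note that the largest term of the same identity always
sits at a point where $w\ge1/\#\cL$. A compactness argument can therefore stay
away from the zeros of $w$, and dominated convergence gives completeness.
\end{itemize}
The identity also yields orthogonality and the implication
(ii)$\Rightarrow$(iii). The only result on spectral measures that we quote is the
Parseval criterion of \cite{JP}.

The remaining ingredients have the following sources. The identities in Lemmas
\ref{lem:w}(iii) and \ref{lem:sum} are due to An and Lai
\cite[Lemmas 4.1 and 4.2]{AL}, and Proposition \ref{prop:Q} is a case of
\cite[Lemma 2.5 and Theorem 2.3]{AFJ}. We prove all of them here. Deriving
completeness from a uniform lower bound by a limiting argument goes back to Cohen
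\cite{Coh} for wavelets and to Strichartz \cite{Str} for fractal measures; see
also \cite{DHL,AFL,LMW}. The closest earlier argument is in
\cite[Sections 4 and 5]{AL}, and is continued in \cite{YW}. It uses a lower bound
relative to $w$, and the analogue of $\W$ with $\Z$ in place of $\Gamma$, to
construct some spectrum. It too relies on dividing out the common zeros. Finding
cycles inside finite invariant sets is an idea from \cite{Coh,CR,LW}, and the
cycles in Theorem \ref{th:main}(ii) are the extreme cycles of \cite{DJ,DL}.

Section \ref{sec:pre} contains the identities for $w$ and a completeness
criterion. Both theorems are proved in Section \ref{sec:proof}, and Section
\ref{sec:ex} gives the example.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and known results}
The functions $M_\D$ and $w$ are continuous and $1$-periodic, with $|M_\D|\le1$,
$0\le w\le1$ and $w(0)=1$. Since $0\in\D$, we have $|M_\D(\xi)|=1$ if and only if
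$\xi\in\frac1g\Z$. The transform $\hmu$ is entire, $\hmu(0)=1$, and
$\hmu(\xi)=\prod_{j\ge1}M_\D(\xi/N^j)$. In particular,
\begin{equation}\label{eq:refine}
\hmu(\xi+\ell+N\gamma)=M_\D(\phi_\ell(\xi))\,\hmu(\phi_\ell(\xi)+\gamma),
\qquad \ell\in\cL,\ \gamma\in\Z .
\end{equation}
For a countable set $E\subset\R$ put $Q_E(\xi)=\sum_{\lambda\in E}|\hmu(\xi+\lambda)|^2$.

\begin{theo}[\cite{JP}]\label{th:JP}
A countable set $E\subset\R$ is a spectrum of $\mu$ if and only if $Q_E\equiv1$
on $\R$.
\end{theo}

Let $(N,E,F)$ be a Hadamard triple. A unitary matrix has distinct rows and
distinct columns, so the elements of $E$ are pairwise incongruent modulo $N$, and
so are those of $F$. Unitarity also gives Parseval's identity
\begin{equation}\label{eq:parseval}
\sum_{\ell\in F}\Big|\frac1{\#E}\sum_{d\in E}c_d\,e\big(-\tfrac{d\ell}N\big)\Big|^2
=\frac1{\#E}\sum_{d\in E}|c_d|^2,\qquad c_d\in\mathbb C .
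\end{equation}
Thus the union in \eqref{eq:D} is disjoint. As $\#\B_s=\#\cL_2$ for all $s$, we get
\begin{equation}\label{eq:mask}
M_\D(\xi)=\frac1n\sum_{s=0}^{n-1}e(-a_s\xi)\,M_{\B_s}(N\xi).
\end{equation}

\begin{lem}\label{lem:w}
For all $\xi\in\R$,
\begin{enumerate}
\item[(i)] $|M_\D(\xi)|^2\le w(N\xi)$;
\item[(ii)] $\sum_{\ell\in\cL_2}w(\xi+\ell/N)=1$;
\item[(iii)] $\sum_{\ell\in\cL}|M_\D(\phi_\ell(\xi))|^2\,w(\phi_\ell(\xi))=w(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the Cauchy--Schwarz inequality applied to \eqref{eq:mask}. For (ii),
apply \eqref{eq:parseval} to $(N,\B_s,\cL_2)$ with $c_b=e(-b\xi)$ and average over
$s$. For (iii), fix $j$. By \eqref{eq:mask} and periodicity,
\[
M_\D(\phi_\ell(\xi))\,M_{\B_j}(\phi_\ell(\xi))
=\frac1{n\,\#\B_j}\sum_{s=0}^{n-1}\sum_{b\in\B_j}
M_{\B_s}(\xi)\,e\Big(-\frac{(a_s+b)(\xi+\ell)}N\Big).
\]
By \eqref{eq:parseval} for $(N,\A\oplus\B_j,\cL)$, the squared moduli of these
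numbers, summed over $\ell\in\cL$, give $w(\xi)$. Now average over $j$.
\end{proof}

\subsection{A criterion for completeness}
For $k\ge1$ let $\bL_k=\cL\oplus N\cL\oplus\cdots\oplus N^{k-1}\cL$. Its elements
are pairwise incongruent modulo $N^k$, and $\Gamma=\bL_k\oplus N^k\Gamma$ by
\eqref{eq:Gamma}. The points $(\xi+\omega)/N^k$, $\omega\in\bL_k$, are the images
of $\xi$ under the $k$-fold compositions of the $\phi_\ell$. Put $w_0=w$ and
\[
w_k(\xi)=w\Big(\frac{\xi}{N^k}\Big)\prod_{j=1}^k\Big|M_\D\Big(\frac{\xi}{N^j}\Big)\Big|^2 .
\]
Then $w_k$ is nonnegative and $N^k$-periodic, and $w_k\to|\hmu|^2$ pointwise as
$k\to\infty$.

\begin{lem}\label{lem:sum}
For all $k\ge1$ and $\xi\in\R$, we have
$\sum_{\omega\in\bL_k}w_k(\xi+\omega)=w(\xi)$.
\end{lem}

\begin{proof}
Lemma \ref{lem:w}(iii) at the point $\xi/N^k$ gives
$\sum_{\ell\in\cL}w_{k+1}(\xi+N^k\ell)=w_k(\xi)$ for all $k\ge0$ and $\xi\in\R$.
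The lemma follows by induction.
\end{proof}

\begin{prop}\label{prop:Q}
We have $Q_\Gamma\le w$, and $\Lambda$ is a spectrum of $\mu$ if and only if
$Q_\Gamma\equiv w$.
\end{prop}

\begin{proof}
Let $E\subset\Gamma$ be finite. For large $k$ its elements are congruent modulo
$N^k$ to distinct elements of $\bL_k$, so
$\sum_{\gamma\in E}w_k(\xi+\gamma)\le w(\xi)$ by Lemma \ref{lem:sum}. Letting
$k\to\infty$ and then $E\uparrow\Gamma$ gives $Q_\Gamma\le w$. Hence, by Lemma
\ref{lem:w}(ii),
\[
Q_\Lambda(\xi)=\sum_{\ell\in\cL_2}Q_\Gamma\Big(\xi+\frac\ell N\Big)
\le\sum_{\ell\in\cL_2}w\Big(\xi+\frac\ell N\Big)=1 .
\]
Equality holds for all $\xi$ exactly when $Q_\Gamma\equiv w$. Apply Theorem
\ref{th:JP}.
\end{proof}

\section{Proof of Theorems \ref{th:AFJ} and \ref{th:main}}\label{sec:proof}

\subsection{Proof of Theorem \ref{th:main}}
We show first that (ii)$\Leftrightarrow$(iii) and then that
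(iii)$\Leftrightarrow$(i).

\medskip
\noindent\textbf{Proof of (ii)$\Rightarrow$(iii).}
Let $\xi$ be as in (ii), fixed by $\phi_{\ell_m}\circ\cdots\circ\phi_{\ell_1}$.
This contraction maps $I$ into itself, so $\xi\in I$. Let $k$ be a positive
multiple of $m$. Then $\xi+\omega=N^k\xi$ for some $\omega\in\bL_k$. Since
$|M_\D|=1$ on $\frac1g\Z$, we have
\[
w_k(\xi+\omega)=w(\xi),\qquad
w(\xi)=w(N^k\xi)\ge|M_\D(N^{k-1}\xi)|^2=1,
\]
where the inequality is Lemma \ref{lem:w}(i). By the first equation, all other
terms in Lemma \ref{lem:sum} vanish. So $w_k(\xi+\gamma)=0$ for every
$\gamma\in\Gamma$ with $\gamma\not\equiv\omega\pmod{N^k}$.

Now fix $\gamma\in\Gamma$. If $\gamma\equiv\omega\pmod{N^k}$, then $N^k$ divides
the integer $g(\xi+\gamma)=g(\gamma-\omega)+N^kg\xi$. This integer is nonzero and
independent of $k$, so the congruence fails for large $k$. Letting $k\to\infty$,
we obtain $\hmu(\xi+\gamma)=0$. Thus $\xi\in\W$. \qed

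\medskip
\noindent\textbf{Proof of (iii)$\Rightarrow$(ii).}
The set $\W$ is finite, because for any fixed $\gamma\in\Gamma$ the nonzero entire
function $\hmu(\cdot+\gamma)$ has finitely many zeros in $I$. Put $f=|M_\D|^2w$.
By \eqref{eq:refine} and $\cL+N\Gamma\subset\Gamma$,
\begin{equation}\label{eq:inv}
\xi\in\W,\quad \ell\in\cL,\quad f(\phi_\ell(\xi))>0
\quad\Longrightarrow\quad \phi_\ell(\xi)\in\W .
\end{equation}
Let $S\subset\W$ be a set of representatives of $\W$ modulo $1$. The points
$\phi_\ell(\xi)$ with $(\xi,\ell)\in S\times\cL$ are pairwise incongruent modulo
$1$, since $\xi+\ell-\xi'-\ell'\in N\Z$ forces first $\xi=\xi'$ and then
$\ell=\ell'$. As $f$ is $1$-periodic, Lemma \ref{lem:w}(iii) and \eqref{eq:inv}
give
\[
\sum_{\xi\in S}w(\xi)=\sum_{\xi\in S}\sum_{\ell\in\cL}f(\phi_\ell(\xi))
\le\sum_{\eta\in S}f(\eta)=\sum_{\eta\in S}|M_\D(\eta)|^2\,w(\eta).
\]
But $w>0$ on $S$ and $|M_\D|\le1$. Hence $|M_\D|=1$ on $S$, and therefore
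$\W\subset\frac1g\Z$.

By Lemma \ref{lem:w}(iii) and \eqref{eq:inv}, each point of $\W$ is mapped into
$\W$ by some $\phi_\ell$. Since $\W$ is finite and nonempty, it contains a cycle
point $\xi$. Finally, $-\xi\notin\Gamma$ because $\hmu(0)\ne0$. \qed

\medskip
\noindent\textbf{Proof of (iii)$\Rightarrow$(i).}
If $\xi\in\W$, then $Q_\Gamma(\xi)=0<w(\xi)$, and Proposition \ref{prop:Q}
applies. \qed

\medskip
\noindent\textbf{Proof of (i)$\Rightarrow$(iii).}
Suppose that $\W=\emptyset$, and fix $\xi\in\R$. By Proposition \ref{prop:Q}, it
suffices to show that $w(\xi)\le Q_\Gamma(\xi)$. Statement (ii) does not involve
$I$ and is equivalent to (iii), so $\W$ stays empty when $I$ is enlarged. We may
therefore assume $\xi\in I$.

\smallskip
\noindent\textbf{Claim.} \emph{There is $c\in(0,1]$ such that for every
$\eta\in I$ some $\gamma(\eta)\in\Gamma$ satisfies
$|\hmu(\eta+\gamma(\eta))|^2\ge c\,w(\eta)$.}

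\smallskip
Let $q=\#\cL$ and $K=\{\zeta\in I:w(\zeta)\ge1/q\}$. Since $\W=\emptyset$, the
compact set $K$ is covered by the open sets
$\{\zeta:|\hmu(\zeta+\gamma)|^2>\varepsilon\}$ with $\gamma\in\Gamma$ and
$0<\varepsilon<1$. So a single $\varepsilon$ suffices to cover $K$. Now let
$\eta\in I$. If $w(\eta)=0$, any element of $\Gamma$ will do. Otherwise, by Lemma
\ref{lem:w}(iii), some $\zeta=\phi_\ell(\eta)\in I$ has
\[
|M_\D(\zeta)|^2\,w(\zeta)\ge w(\eta)/q .
\]
By Lemma \ref{lem:w}(i), $|M_\D(\zeta)|^2\le w(\eta+\ell)=w(\eta)$, so
$\zeta\in K$. Choose $\gamma\in\Gamma$ with $|\hmu(\zeta+\gamma)|^2>\varepsilon$.
Then $\ell+N\gamma\in\Gamma$, and \eqref{eq:refine} and $w(\zeta)\le1$ give
\[
|\hmu(\eta+\ell+N\gamma)|^2\ge\varepsilon\,|M_\D(\zeta)|^2\ge\varepsilon\,w(\eta)/q .
\]
This proves the claim with $c=\varepsilon/q$.

Let $k\ge1$. For $\omega\in\bL_k$ put $\eta=(\xi+\omega)/N^k\in I$ and
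$\gamma_\omega=\omega+N^k\gamma(\eta)$. The $\gamma_\omega$ are distinct elements
of $\Gamma$, and by the claim
\[
|\hmu(\xi+\gamma_\omega)|^2
=|\hmu(\eta+\gamma(\eta))|^2\prod_{j=1}^k\Big|M_\D\Big(\frac{\xi+\omega}{N^j}\Big)\Big|^2
\ge c\,w_k(\xi+\omega)=c\,w_k(\xi+\gamma_\omega).
\]
Together with Lemma \ref{lem:sum}, this yields
\[
w(\xi)=\sum_{\omega\in\bL_k}w_k(\xi+\gamma_\omega)
\le\sum_{\gamma\in\Gamma}\min\big\{w_k(\xi+\gamma),\ c^{-1}|\hmu(\xi+\gamma)|^2\big\}.
\]
As $k\to\infty$, the term indexed by $\gamma$ tends to $|\hmu(\xi+\gamma)|^2$. It
is bounded by $c^{-1}|\hmu(\xi+\gamma)|^2$, which is summable over $\Gamma$ by
Proposition \ref{prop:Q}. Dominated convergence gives $w(\xi)\le Q_\Gamma(\xi)$.
\qed

\subsection{Proof of Theorem \ref{th:AFJ}}
Since $0\in\B_s$, we have $a_s\in\D$. So for every $s$ and $b\in\B_s$, the number
$g$ divides $(N-1)a_s+(a_s+Nb)=N(a_s+b)$. As $\gcd\D_0=1$, it follows that
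$g\mid N$. A cycle point $\xi$ satisfies $\xi=N^m\xi-\omega$ for some $m\ge1$ and
$\omega\in\bL_m$. Hence it lies in $\frac1g\Z$ if and only if it is an integer,
and statement (ii) is the same in the two theorems. \qed

\section{An example}\label{sec:ex}

The following example shows that the condition $0\in\B_s$ in Theorem
\ref{th:AFJ} is needed, and illustrates Theorem \ref{th:main} in its absence.

\begin{exam}\label{ex}
Take $N=4$, $(a_0,a_1)=(0,-3)$, $\B_0=\{0,10\}$, $\B_1=\{2,12\}$, $\cL_1=\{0,2\}$
and $\cL_2=\{0,1\}$. Modulo $4$ we have $\A\equiv\{0,1\}$ and
$\B_0\equiv\B_1\equiv\{0,2\}$, so these data form a product-form Hadamard triple
with
\[
\D=\{0,5,40,45\},\qquad \D_0=\{-1,0,9,10\},\qquad \cL=\{0,1,2,3\}.
\]
Thus $0\in\D$ and $\gcd\D_0=1$. The set $\Lambda=\{0,\frac14\}+\Z$ is
self-replicating with $\Gamma=\Z$, so no integral cycle point has its negative
outside $\Gamma$. However, $g=5$ and $\frac15=\phi_0\circ\phi_3(\frac15)$, so
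$\Lambda$ is not a spectrum by Theorem \ref{th:main}.

This can also be seen directly. The measure $\mu$ is normalized Lebesgue measure
on $[0,5]\cup[10,15]$, so
\[
|\hmu(\xi)|=\Big|\cos(10\pi\xi)\,\frac{\sin(5\pi\xi)}{5\pi\xi}\Big|,
\]
which vanishes on $\frac15+\Lambda$.
\end{exam}

\end{document}
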